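\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Long-range order of the chiral p-wave superfluid in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optical lattice can block three-atom loss near a p-wave Feshbach resonance, but the evidence that the resulting gas of atoms and dressed molecules is a superfluid has been numerical and one-dimensional. We prove that on the square lattice its ground state has true off-diagonal long-range order with $p_x+ip_y$ symmetry. The result holds on the particle-hole symmetric line, at large but finite binding energy, for atomic hopping weaker than the atom-molecule conversion. No direct pair tunneling is added. We also bound the decay of the condensate at a finite loss rate, uniformly in the size of the lattice.
\end{abstract}

\maketitle

A p-wave superfluid of cold atoms has been sought since p-wave Feshbach resonances were first seen in spin-polarized Fermi gases \cite{regal}. The main obstacle is fast inelastic loss. In a lattice, strong loss can inhibit the very collisions that cause it \cite{zeno}. Han \textit{et al.}\ \cite{han} used this blockade to derive a lattice Hamiltonian for atoms and dressed p-wave molecules. They found numerically a phase with algebraic pair correlations in one dimension, and they conjectured a counterpart in higher dimensions. Isolated p-wave pairs have since been prepared on lattice sites \cite{venu}, and lattice p-wave superfluids have been studied in BCS theory \cite{fedorov}. To our knowledge, long-range order has not been established for this Hamiltonian in any dimension.

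Exact chiral paired states are known for infinite-range interactions and for specially constructed parent Hamiltonians \cite{exact}. For short-range fermion models, infrared bounds have given order when a pair-hopping or exchange term is put in by hand \cite{koma}. Very recently, Chadha \textit{et al.}\ \cite{chadha} proved N\'eel order for the spin-$\frac12$ square-lattice antiferromagnet. Mishra and Senthilkumar \cite{mishra} used this to prove s-wave pairing order in the strongly attractive two-dimensional Hubbard model at half filling. That model has real hopping, and an exact SU(2) symmetry guarantees that pairing shares in any order. The chiral p-wave gas has neither property. Its amplitudes are complex, and its superfluid competes with a charge density wave that has the same energy at leading order.

In this paper, we prove that the two-dimensional gas is a chiral p-wave superfluid. We derive an infrared bound from the single-atom tunneling alone, and we show that the superfluid wins over the density wave at fourth order in the tunneling. We then restore the lossy three-atom level and bound the decay of the condensate. The one deep result that we import is the N\'eel order of the Heisenberg model, whose proof is computer assisted.

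We consider an $L\times L$ square lattice with $L$ even. The blockade leaves three states on each site $x$: the empty state $|0\rangle$, a fermionic atom $|a\rangle$, and a bosonic dressed molecule $|b\rangle$. With $P$ the projector onto these states, the Hamiltonian is
\begin{align}
H={}&\sum_x\left[\Delta b_x^\dagger b_x-\mu(a_x^\dagger a_x+2b_x^\dagger b_x)\right]\nonumber\\
&-\sum_{x,j}P\left[t_1a_x^\dagger a_y+t_2\phi_j^*(b_x^\dagger+b_y^\dagger)a_xa_y+t_3b_x^\dagger b_ya_y^\dagger a_x+\mathrm{H.c.}\right]P,\label{H}
\end{align}
where $y=x+e_j$ and $j=1,2$. These are the three processes of Ref.~\cite{han}, with phases $(\phi_1,\phi_2)=(1,i)$ that describe a $p_x+ip_y$ molecular orbital. That reference prints $b_x^\dagger-b_y^\dagger$ in the conversion term. For an odd-parity molecule, inversion about the bond center sends $b_x$ to $-b_y$ and requires the plus sign. The plus sign also puts the condensate at zero momentum, as reported there. The boundary conditions are antiperiodic for atoms, so the bond terms change sign across one seam in each direction. We suppress these signs in the notation.

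We work on the particle-hole symmetric line
\begin{equation}
\Delta=2\mu=-2U<0,\qquad t_2=\epsilon U>0,\qquad t_1=t_3=rt_2,\qquad 0<|r|<1,\label{line}
\end{equation}
where the mean density is one atom per site. Let $\langle\cdot\rangle$ be the equal mixture of all ground states. Let $\bar b_R$ be the average of $b_x$ over an $R\times R$ square, and define
\[
\rho_c=\langle\bar b_L^\dagger\bar b_L\rangle,\qquad \Pi_j=L^{-2}\sum_xPa_xa_{x+e_j}P .
\]
Thus $\rho_c$ is the number of condensed molecules per site, and $\Pi_j$ removes a pair of atoms from a bond.

The condensate will be compared with the spin-$\frac12$ Heisenberg antiferromagnet on $\mathbb Z^2$. Put $\varsigma_x=(-1)^{x_1+x_2}$. The N\'eel order of a state is the limit, over growing $R\times R$ squares, of the expectation of $|R^{-2}\sum_x\varsigma_x\mathbf S_x|^2$. Let $m_-^2$ and $m_+^2$ be its infimum and supremum over all translation-invariant states of minimal energy density. The input we use is
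\begin{equation}
m_-^2\ge3\times0.00076 .\label{input}
\end{equation}
This bound was proved for the ground states on large tori in Ref.~\cite{chadha} and extended to all minimizing states in Corollary 1.3 of Ref.~\cite{mishra}. It is stated there per spin component, for states averaged over spin rotations, lattice symmetries and time reversal. Such averaging does not change the N\'eel order.

Our main result is the following. \textit{Fix $r$ as in Eq.~(\ref{line}). Along every sequence with $\epsilon\to0$ and $\epsilon^2L\to\infty$,}
\begin{equation}
m_-^2\le\liminf\rho_c\le\limsup\rho_c\le m_+^2 .\label{main}
\end{equation}
\textit{Consequently there is an $\epsilon_0(r)>0$ such that, for every fixed $0<\epsilon<\epsilon_0(r)$,}
\begin{equation}
\liminf_{L\to\infty}\rho_c\ge0.002,\qquad
\langle\bar b_L^\dagger\Pi_j\rangle=\tfrac12\epsilon\,\phi_j\,[\rho_c+O(\epsilon)]+O(L^{-2}).\label{order}
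\end{equation}
The second relation says that the atomic pair amplitude winds as $1,i,-1,-i$ over the four bonds around a site. By the Schwarz inequality it also gives $\langle\Pi_j^\dagger\Pi_j\rangle\ge\frac14\epsilon^2[\rho_c-O(\epsilon)]$ for large $L$. Both the molecules and the atoms therefore have off-diagonal long-range order \cite{yang}.

The proof has three parts. An infrared bound ties $\rho_c$ to the order at a fixed distance. A strong-coupling expansion identifies the state at such distances. A positivity argument then fixes the direction of the order. We set $U=1$, take $\epsilon$ small and $L\ge8$, and write $C$ for constants that depend only on $r$.

We begin with the infrared bound. Introduce the odd (fermionic) operators $c_x=|0\rangle\langle a|$ and $d_x=|a\rangle\langle b|$, which anticommute between different sites. Then $b_x=c_xd_x$. With $\psi_x=(c_x,d_x)^T$, $n_x=|a\rangle\langle a|$ and $N=\sum_xn_x$, Eq.~(\ref{H}) becomes
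\begin{equation}
H=N+\epsilon T,\qquad T=-\sum_{x,j}(\psi_x^\dagger K_j\psi_{x+e_j}+\mathrm{H.c.}),\qquad K_j=r\Gamma_3+i\Gamma_j,
\end{equation}
where
\[
\Gamma_j=\begin{pmatrix}0&i\phi_j\\-i\phi_j^*&0\end{pmatrix}\quad(j=1,2),\qquad
\Gamma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The three matrices are Hermitian, anticommute, and square to one. The chiral phases thus give the hopping the structure of Wilson fermions. This lets us adapt fermionic reflection positivity \cite{rp} without a magnetic flux.

Take a mirror perpendicular to $e_j$ that cuts the torus along two lines of bonds, and let $\bar x$ be the image of $x$. A left boundary site has $\bar x=x+e_j$ on the first line and $\bar x=x-e_j$ on the second. Seams can be moved by sign changes $\psi_x\to-\psi_x$, which do not affect even on-site expressions. We put the seam of direction $j$ on the second line. Define an antilinear automorphism, preserving adjoints and the order of products, by
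\[
\theta(\psi_{x\alpha}^\dagger)=\sum_{\alpha'}(\Gamma_j)_{\alpha\alpha'}\psi_{\bar x\alpha'} .
\]
It exchanges $|0\rangle$ and $|b\rangle$, and $\theta(b_x^\dagger)=b_{\bar x}$. It maps $\psi_x^\dagger K\psi_y$ to $-\psi_{\bar y}^\dagger\Gamma_jK^\dagger\Gamma_j\psi_{\bar x}$. Since $-\Gamma_jK_j^\dagger\Gamma_j=K_j$ and $-\Gamma_jK_k^\dagger\Gamma_j=K_k^\dagger$ for $k\ne j$, we have $\theta(H)=H$.

A bond crossing the mirror contributes $i\epsilon\,\psi_x^\dagger M\theta(\psi_x^\dagger)+\mathrm{H.c.}$ to $-H$. Here $M=1\mp ir\Gamma_3\Gamma_j$ on the first and second line, respectively. The eigenvalues of $M$ are $1\pm r>0$, so
\begin{equation}
-H=-H_{\rm left}-\theta(H_{\rm left})+i\sum_kA_k\theta(A_k).\label{split}
\end{equation}
The $A_k$ are the components of $\psi_x^\dagger(\epsilon M)^{1/2}$ on the left boundary sites, together with their adjoints. On these sites $c$, $d$ and their adjoints are combinations of the $A_k$ with coefficients at most $C\epsilon^{-1/2}$.

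The usual infrared argument \cite{dls} completes a square in a term $b_x^\dagger b_y$, which Eq.~(\ref{H}) does not contain. Salmhofer and Seiler \cite{ss} obtained infrared bounds for fermion bilinears in strongly coupled Euclidean gauge theory. In a similar spirit, we treat the molecule as a pair of fermion operators, and we let the two act at different imaginary times. At inverse temperature $\beta$ define
\[
Y_x=\iint_{\substack{0<\tau'<\tau<\beta\\ \tau-\tau'<1}}d\tau\,d\tau'\,e^{\tau-\tau'}
\left[d_x^\dagger(\tau)c_x^\dagger(\tau')+c_x(\tau)d_x(\tau')\right].
\]
This expression is used inside time-ordered Gibbs expectations $\langle\cdot\rangle_\beta$, with the usual signs for odd operators. Note that $\theta(Y_x)=Y_{\bar x}$. For a real bond field $h_{xy}=-h_{yx}$, put $Y(h)=\sum_{\rm bonds}h_{xy}(Y_x-Y_y)$. We claim that
\begin{equation}
q(h)\equiv\mathrm{Re}\,\langle Y(h)^2\rangle_\beta\le C\beta\epsilon^{-2}\|h\|_2^2 .\label{gd}
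\end{equation}

To prove this, let $\mathcal X$ be an even time-ordered expression in the left half, and write $A(z)=A_k(\tau)$ for $z=(k,\tau)$. The functions
\[
W[\mathcal X]_n(z_1,\dots,z_n)=(n!)^{-1/2}\,\mathrm{Tr}_{\rm left}\,\mathcal T\left[e^{-\int_0^\beta H_{\rm left}d\tau}\,\mathcal X A(z_1)\cdots A(z_n)\right]
\]
are antisymmetric, where $\mathcal T$ denotes time ordering. They form a vector $W[\mathcal X]$ in the fermionic Fock space over square-integrable functions of $z$. At fixed $L$ and $\beta$, the factor $(n!)^{-1/2}$ makes all sums below converge. Now expand $e^{-\beta H}$ in the last term of Eq.~(\ref{split}). Only even orders $n$ contribute, and $i^n$ cancels the sign $(-1)^{n(n-1)/2}$ from separating left and right operators. With $Z=\mathrm{Tr}\,e^{-\beta H}$, we get
\begin{equation}
Z\langle\mathcal X\,\theta(\mathcal X')\rangle_\beta=\big(W[\mathcal X'],W[\mathcal X]\big).\label{fock}
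\end{equation}

Split $Y(h)=Y_{\rm l}+Y_{\rm c}+\theta(Y_{\rm r}-Y_{\rm c})$. Here $Y_{\rm l}$ and $\theta(Y_{\rm r})$ collect the bonds inside the two halves. The term $Y_{\rm c}=\sum h_{x\bar x}Y_x$ runs over the left ends of the crossing bonds, on which we call the field $h_{\rm c}$. We can write $Y_{\rm c}=\iint\Phi(z,z')A(z)A(z')$, with an antisymmetric kernel obeying $\|\Phi\|_2^2\le C\beta\epsilon^{-2}\|h_{\rm c}\|_2^2$. Hence $W[Y_{\rm c}\mathcal X]=BW[\mathcal X]$, where $B$ annihilates the pair $\Phi$ in Fock space. In a suitable basis of canonical modes $f_k$, one has $B=\sum_k\xi_kf_{2k}f_{2k-1}$ with $\sum_k|\xi_k|^2=2\|\Phi\|_2^2$. Therefore
\[
[B,B^\dagger]=\sum_k|\xi_k|^2(1-f_{2k-1}^\dagger f_{2k-1}-f_{2k}^\dagger f_{2k})\le2\|\Phi\|_2^2 .
\]

Let $h^{\rm l}$ and $h^{\rm r}$ be the mirror-symmetric fields that vanish on the crossing bonds and agree with $h$ on the left and on the right, respectively. Put $W_0=W[1]$, so that $\|W_0\|^2=Z$. Expanding the three squares with Eq.~(\ref{fock}) gives the identity
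\[
Z\left[q(h)-\tfrac12q(h^{\rm l})-\tfrac12q(h^{\rm r})\right]
=-\left\|W[Y_{\rm l}]-W[Y_{\rm r}]+(B-B^\dagger)W_0\right\|^2+\big(W_0,[B,B^\dagger]W_0\big).
\]
For $C$ large enough, $\tilde q(h)=q(h)-C\beta\epsilon^{-2}\|h\|_2^2$ thus satisfies $\tilde q(h)\le\frac12\tilde q(h^{\rm l})+\frac12\tilde q(h^{\rm r})$ for every mirror.

We finish as in Ref.~\cite{dls}. Among the maximizers of $\tilde q$ on the cube $|h_{xy}|\le1$, choose one with the most vanishing bonds. If some bond is nonzero, take the mirror through it. Then $h^{\rm l}$ and $h^{\rm r}$ are both maximizers, and one of them has more vanishing bonds, a contradiction. So the maximum is $\tilde q(0)=0$, and Eq.~(\ref{gd}) follows by homogeneity.

We next turn Eq.~(\ref{gd}) into a ground-state bound. Write $Y(h)=\sum_x\lambda_xY_x$, where $\lambda_x=\sum_yh_{xy}$. Let $E_0$ be the ground energy, $G$ the ground-state projector, and $\hat H=H-E_0$. The part of $q(h)$ in which the time intervals of the two factors overlap is at most $C\beta\|\lambda\|_1^2$ in magnitude, by H\"older's inequality for traces. The rest equals
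\[
\frac{2}{\mathrm{Tr}\,e^{-\beta\hat H}}\int_0^1\!\!\int_0^1ds_1ds_2\,e^{s_1+s_2}\int_0^{\beta'}dv\,(\beta'-v)\,
\mathrm{Tr}\left[e^{-(\beta'-v)\hat H}I(s_1)e^{-v\hat H}I(s_2)\right],
\]
where $\beta'=\beta-s_1-s_2$ and $I(s)=\sum_x\lambda_x(d_x^\dagger e^{-s\hat H}c_x^\dagger+c_xe^{-s\hat H}d_x)$ is Hermitian. Put $I=\int_0^1e^sI(s)ds$. As $\beta\to\infty$ at fixed $L$, the expression is $\beta^2\,\mathrm{Tr}[(GIG)^2]/\mathrm{Tr}\,G+O(\beta)$. Equation~(\ref{gd}) therefore forces $GIG=0$, and the expression is then $2\beta\langle I\hat H^{-1}I\rangle+O(1)$. We have $IG=OG$, where $O=\sum_x\lambda_xO_x$ and
\[
O_x=\int_0^1ds\,e^s\left[d_x^\dagger e^{-sH}c_x^\dagger e^{sH}+c_xe^{-sH}d_xe^{sH}\right].
\]
It follows that
\begin{equation}
\langle O^\dagger\hat H^{-1}O\rangle\le C\left(\epsilon^{-2}\|h\|_2^2+\|\lambda\|_1^2\right).\label{chi}
\end{equation}

The factor $\epsilon^{-2}$ is compensated by a bound on the energy that $O$ creates. Let $\mathcal P_X$ project onto the states with no $|a\rangle$ in the set $X$. If $\mathcal P_XD\mathcal P_X=0$, the Schwarz inequality gives $|\langle D\rangle|\le2\|D\|(|X|\langle n_x\rangle)^{1/2}$. This applies to each bond term of $T$. Since $E_0\le0$, we obtain $\langle n_x\rangle\le C\epsilon\langle n_x\rangle^{1/2}$, so $\langle n_x\rangle\le C\epsilon^2$ and
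\begin{equation}
|\langle D\rangle|\le C\epsilon\|D\|\,|X|^{1/2}\qquad\text{whenever }\mathcal P_XD\mathcal P_X=0.\label{small}
\end{equation}
Expanding in nested commutators with $\epsilon T$, in the interaction picture of $N$, gives
\[
O_x=b_x+b_x^\dagger+\sum_{m\ge1}\epsilon^mO_x^{(m)} .
\]
The term $O_x^{(m)}$ is even, is supported within distance $m$ of $x$, and has norm at most $C^m$. Since $b_x$ commutes with $N$, the series for $[O_x^\dagger,[H,O_y]]$ starts with
\[
\epsilon\left[b_x+b_x^\dagger,\;[T,b_y+b_y^\dagger]+[N,O_y^{(1)}]\right].
\]
This term vanishes unless $x$ is near $y$, and Eq.~(\ref{small}) applies to it. The higher terms, summed over $x$, have total norm at most $C\epsilon^2$. Hence
\begin{equation}
\langle O^\dagger\hat HO\rangle\le\langle[O^\dagger,[H,O]]\rangle\le C\epsilon^2\|\lambda\|_2^2 .\label{dc}
\end{equation}

Now let $\lambda$ be the difference of the normalized indicators of two nested squares with sides $R\le R'\le2R$. It has zero sum, $\|\lambda\|_1\le2$, and $\|\lambda\|_2^2\le CR^{-2}$. By the Poincar\'e inequality in the larger square, it is the divergence of a field with $\|h\|_2^2\le CR^2\|\lambda\|_2^2\le C$. Equations~(\ref{chi}) and (\ref{dc}) and the Schwarz inequality give $\langle O^\dagger O\rangle\le C/R$. We sum the square roots of these bounds over the scales $R,2R,4R,\dots$ up to $L$. In the two remaining averages we replace $O_x$ by $b_x+b_x^\dagger$, at a cost $C\epsilon$. Number conservation gives the same estimate for $i(b_x^\dagger-b_x)$. The result is
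\begin{equation}
\left|\rho_c^{1/2}-\langle\bar b_R^\dagger\bar b_R\rangle^{1/2}\right|\le C\left(R^{-1/2}+\epsilon\right),\label{ir}
\end{equation}
uniformly in $L\ge R$. This is the infrared bound we need.

To find the order at a fixed distance, we introduce the spin states $|{\uparrow}\rangle_x=\varsigma_x|b\rangle_x$ and $|{\downarrow}\rangle_x=|0\rangle_x$. Then $b_x=\varsigma_xS_x^-$. N\'eel order in the $xy$ plane is a molecular condensate, while N\'eel order along $z$ is a density wave. With $F_{x\sigma}=|\sigma\rangle\langle a|$, we have $T=T_-+T_++T_0(\hat{\mathbf z})$, where $T_+=T_-^\dagger$ and
\begin{align}
T_-&=-\sum_{x,j}\phi_j^*\varsigma_x\,(F_{x\uparrow}F_{x+e_j,\downarrow}-F_{x\downarrow}F_{x+e_j,\uparrow}),\nonumber\\
T_0(\mathbf u)&=r\sum_{|x-y|=1}\sum_{\sigma,\sigma'}(\mathbf u\cdot\boldsymbol\sigma)_{\sigma'\sigma}F_{x\sigma}^\dagger F_{y\sigma'} .\label{T}
\end{align}
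The last sum is over ordered pairs of sites. The conversion terms $T_\pm$ are invariant under spin rotations. The hopping $T_0(\mathbf u)$ moves an atom past a spin, acts on that spin with $\mathbf u\cdot\boldsymbol\sigma$, and transforms as a vector.

We apply the standard strong-coupling transformation to fourth order \cite{sw}. It provides an anti-Hermitian sum $\mathcal S$ of finite-range terms of norm $O(\epsilon)$ such that
\[
e^{\mathcal S}He^{-\mathcal S}=N+\sum_XD_X+O(\epsilon^5L^2).
\]
Each $D_X$ has finite range, has norm $O(\epsilon)$, and commutes with $N$. The remainder is bounded in operator norm by Taylor's formula, since nested commutators of finite-range sums have norm $O(L^2)$. Odd orders vanish at $N=0$ on a bipartite lattice, and there $\sum_XD_X=\epsilon^2H_2+\epsilon^4H_4$, with
\begin{align}
H_2&=-\tfrac12T_-T_+=\sum_{\rm bonds}(\mathbf S_x\cdot\mathbf S_y-\tfrac14),\nonumber\\
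H_4&=\tfrac18(T_-T_+)^2-\tfrac1{16}T_-^2T_+^2-\tfrac18Q(\hat{\mathbf z}),\qquad Q(\mathbf u)=T_-T_0(\mathbf u)^2T_+ .\label{eff}
\end{align}
Only $Q$ breaks the spin rotation symmetry.

Transform the ground state with $e^{\mathcal S}$, and then replace each $|a\rangle$ by $|0\rangle$. This produces a spin state $\hat\nu$ whose local expectations differ from the original ones by $O(\epsilon)$. Each $D_X$ commutes with $\mathcal P_X$, so the replacement raises $\sum_XD_X$ by at most $C\epsilon N$. This is less than the energy $N$ that it removes. Hence $\hat\nu$ minimizes $\epsilon^2H_2+\epsilon^4H_4$ up to $O(\epsilon^5L^2)$.

Now take a sequence as in Eq.~(\ref{main}), and a subsequence along which all local expectations converge. The limit $\nu$ is a spin state on $\mathbb Z^2$ that is periodic under $(2\mathbb Z)^2$. We call a periodic state a minimizer if its $H_2$ energy density takes the least possible value $e_2$. Any minimizer $\nu'$, restricted to an $L\times L$ square, is a trial state on the torus. With $e_4(\nu')$ its $H_4$ energy density, this gives
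\[
\epsilon^2\left[L^{-2}\hat\nu(H_2)-e_2\right]+\epsilon^4\left[L^{-2}\hat\nu(H_4)-e_4(\nu')\right]\le C(\epsilon^2/L+\epsilon^5).
\]
The first bracket is at least $-C/L$, as one sees by tiling the plane with copies of $\hat\nu$. Dividing by $\epsilon^2$ shows that $\nu$ is a minimizer. Dividing by $\epsilon^4$, and using $\epsilon^2L\to\infty$, shows that $\nu$ has the least $e_4$ among all minimizers. Almost every ergodic component of $\nu$ inherits both properties. Each such component has a definite staggered magnetization $\mathbf m$. Averaging the component over translations shows that $m_-^2\le|\mathbf m|^2\le m_+^2$.

It remains to show that $\mathbf m$ lies in the $xy$ plane. Let $\omega$ be an ergodic minimizer with $\mathbf m\ne0$. Choose any right-handed frame $\mathbf u_1,\mathbf u_2,\mathbf u_3$ with $\mathbf u_1$ along $\mathbf m$. Quantize the spins along $\mathbf u_3$, and change the sign of $|{\uparrow}\rangle$ on the odd sites. We claim that in this basis
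\begin{equation}
\omega(|\alpha'\rangle\langle\alpha|)>0\label{pos}
\end{equation}
for all spin configurations $\alpha,\alpha'$ on any finite set. The Marshall sign rule \cite{marshall}, which Ref.~\cite{mishra} extends to minimizing states, concerns configurations of equal magnetization. Here we need strict positivity for unequal magnetizations, so we give a direct proof.

In this basis $H_2=\sum_l(v_l-\frac12E_l)$, where $v_l$ is diagonal and $E_l$ exchanges the two spins of the bond $l$. Represent $\omega$ by a vector $\Omega$. Let $\mathcal C$ be the closure of the cone of vectors $f\Omega$, where $f\ge0$ is a local diagonal operator. We first show that $E_l\Omega\in\mathcal C$.

In an $R\times R$ square, write $\Omega=\sum_\sigma|\sigma\rangle\otimes\Psi_\sigma$ and $p(\sigma)=\|\Psi_\sigma\|^2$. Let $\sigma^l$ be $\sigma$ with the spins of $l$ exchanged, and put $p^l(\sigma)=p(\sigma^l)$. The overlap $\mathcal A_l(p)=\sum_\sigma[p(\sigma)p^l(\sigma)]^{1/2}$ is at least $\omega(E_l)$. It is concave, increasing and homogeneous in $p$, and it is unchanged by exchanges on bonds disjoint from $l$.

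Let $\mathcal L$ be the set of periodic translates of one bond that lie in the square. These bonds are disjoint. Obtain $p'$ from $p$ by exchanging each of them independently with probability $\eta\le\frac12$. The properties just listed give
\[
\mathcal A_l(p')\ge\mathcal A_l\big((1-\eta)p+\eta p^l\big)\quad(l\in\mathcal L),\qquad
\mathcal A_l(p')\ge\mathcal A_l(p)-2\eta\quad(l\notin\mathcal L).
\]
The mean of each $v_l$ changes by $O(\eta)$. By tiling, the trial vector $\sqrt{p'}$ cannot have an energy more than $CR$ below that of $\omega$ in the square. Therefore
\begin{equation}
\sum_{l\in\mathcal L}\sum_\sigma\left\{\left[pp^l+\eta(1-\eta)(p-p^l)^2\right]^{1/2}-\mathrm{Re}\,(\Psi_\sigma,\Psi_{\sigma^l})\right\}\le C(\eta R^2+R),\label{noise}
\end{equation}
where $p$ and $p^l$ are evaluated at $\sigma$.

Put $\delta_\sigma=\min_{f\ge0}\|\Psi_{\sigma^l}-f\Psi_\sigma\|^2$. Each summand in Eq.~(\ref{noise}) is at least $\sqrt\eta\,\delta_\sigma/8$. If $p\ge\eta p^l/16>0$, this follows by choosing $f=(p^l/p)^{1/2}$, which gives
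\[
(pp^l)^{1/2}-\mathrm{Re}\,(\Psi_\sigma,\Psi_{\sigma^l})\ge\tfrac12(p/p^l)^{1/2}\delta_\sigma .
\]
If $p<\eta p^l/16$, the summand is at least $\sqrt\eta\,p^l\,(\frac{31}{32\sqrt2}-\frac14)$, while $\delta_\sigma\le p^l$. If $p^l=0$, then $\delta_\sigma=0$. Now $\sum_\sigma\delta_\sigma$ bounds the squared distance from $E_l\Omega$ to $\mathcal C$, and by periodicity that distance is the same for all $l\in\mathcal L$. Its square is thus at most $C(\eta^{1/2}+\eta^{-1/2}/R)$. Letting $R\to\infty$ and then $\eta\to0$ gives $E_l\Omega\in\mathcal C$.

It follows that $\mathcal C$ is preserved by every $E_l$, and hence by the exchange of any two spins. The operator $S_x^\pm S_y^\mp$ is such an exchange multiplied by a diagonal projector, so $S_x^\pm S_y^\mp\Omega\in\mathcal C$. By ergodicity, the average of $S_y^\mp\Omega$ over large squares converges in norm to $|\mathbf m|\Omega$. Thus $S_x^\pm\Omega\in\mathcal C$, and every single spin flip preserves $\mathcal C$.

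The product of flips that takes $\alpha$ to $\alpha'$ therefore maps $\Omega$ to $g\Omega$, where $g\ge0$ is a square-integrable function of the infinite configuration. Writing $p$ for the law of that configuration, we have
\[
\omega(|\alpha'\rangle\langle\alpha|)=\int_{\alpha'}g\,dp,\qquad p(\alpha)=\int_{\alpha'}g^2\,dp .
\]
By the second relation, if one configuration $\alpha'$ had probability zero, then all would. So every $p(\alpha)$ is positive, $g$ does not vanish almost everywhere on $\alpha'$, and Eq.~(\ref{pos}) follows.

We can now evaluate the anisotropy. By Eq.~(\ref{pos}), $\omega$ is invariant under complex conjugation in this basis, which reflects the spin component along $\mathbf u_2$. This holds for every choice of $\mathbf u_3\perp\mathbf m$. Two such reflections make a rotation about $\mathbf m$, so $\omega$ is invariant under all these rotations. Since $Q(\mathbf u)$ is quadratic in $\mathbf u$, its density for a unit vector $\mathbf u$ has the form
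\[
Q_\perp-(Q_\perp-Q_\parallel)(\mathbf u\cdot\mathbf u_1)^2 .
\]
The difference $Q_\perp-Q_\parallel$ is the density of $Q(\mathbf u_2)-Q(\mathbf u_1)$.

In $Q$, a singlet turns into two atoms, two hops occur, and the atoms recombine. There are three kinds of such processes. If the same spin is displaced twice, the factor is $(\mathbf u\cdot\boldsymbol\sigma)^2=1$, which cancels in the difference. If one atom takes two steps around a plaquette, the pair recombines on a perpendicular bond, and the amplitude carries $\phi_1\phi_2^*$ or its conjugate. These terms have purely imaginary matrices for $\mathbf u=\mathbf u_1,\mathbf u_2$, and their sum is Hermitian. They vanish in the real state $\omega$.

In the third kind, both atoms cross a plaquette $1234$, from the bond $12$ to the parallel bond $43$. Let $|s\rangle=|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle$. In the basis before the sublattice sign change, Eq.~(\ref{T}) gives the contribution
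\[
-2r^2\sum_{\sigma\sigma'\kappa\kappa'}(\mathbf u\cdot\boldsymbol\sigma)_{\sigma'\sigma}(\mathbf u\cdot\boldsymbol\sigma)_{\kappa'\kappa}\;
|\kappa'\sigma'\rangle_{12}|s\rangle_{43}\;\langle s|_{12}\langle\sigma\kappa|_{34}
\]
to $Q(\mathbf u)$. The factor 2 counts the two orders of the hops. The minus sign is $\varsigma_1\varsigma_4$, since the reordering of the fermion operators is even. The contribution to $Q(\mathbf u_2)-Q(\mathbf u_1)$ is then
\begin{equation}
4r^2\Big(|{\uparrow\uparrow}\rangle_{12}|s\rangle_{43}\,\langle s|_{12}\langle{\downarrow\downarrow}|_{34}
+|{\downarrow\downarrow}\rangle_{12}|s\rangle_{43}\,\langle s|_{12}\langle{\uparrow\uparrow}|_{34}\Big).\label{plaq}
\end{equation}
The sublattice sign change turns the two singlets into $\pm(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle)$, with opposite signs. It gives one more minus sign to the pair $\uparrow\uparrow$. All nonzero matrix elements of Eq.~(\ref{plaq}) thus become positive, and Eq.~(\ref{pos}) yields $Q_\perp>Q_\parallel$.

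By Eq.~(\ref{eff}), a spin rotation of $\omega$ would lower $e_4$ unless $\mathbf m\perp\hat{\mathbf z}$. So almost every ergodic component of $\nu$ is ordered in the plane. As $R\to\infty$, $\nu(\bar b_R^\dagger\bar b_R)$ therefore tends to the mean of $|\mathbf m|^2$, which lies between $m_-^2$ and $m_+^2$. We take the limit along the subsequence in Eq.~(\ref{ir}) and then let $R\to\infty$. This proves Eq.~(\ref{main}), because every subsequence has a further subsequence of this kind. If the first relation in Eq.~(\ref{order}) failed for arbitrarily small $\epsilon$, we could choose $\epsilon\to0$ and $L\ge\epsilon^{-3}$ with $\rho_c<0.002$. That would contradict Eqs.~(\ref{input}) and (\ref{main}).

The atomic pair amplitude follows from the equation of motion. For $y=x+e_j$, the operator $\pi=c_xc_y$ obeys $2\pi=-[H,\pi]+\epsilon[T,\pi]$. Between states with no $|a\rangle$ near the bond,
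\[
[T,\pi]=-\pi T_+=\phi_j\left[\tfrac12(b_x+b_y)-J\right],\qquad J=b_xS_y^z+S_x^zb_y .
\]
We average over $x$, multiply by $\bar b_L^\dagger$, and take the expectation. By Eq.~(\ref{small}), the other matrix elements of $[T,\pi]$ contribute $O(\epsilon)$. The term $\langle\bar b_L^\dagger[H,\Pi_j]\rangle=\langle\bar b_L^\dagger\hat H\Pi_j\rangle$ is $O(L^{-2})$, by the Schwarz inequality and the double commutators of the two averages. Finally, the mirror through the bond sends $J$ to $-J^\dagger$ and $\bar b_L^\dagger$ to $\bar b_L$. Since it is an antiunitary symmetry, $\langle\bar b_L^\dagger J\rangle=-\langle J\bar b_L^\dagger\rangle$. The two operators commute up to $O(L^{-2})$, so this term is also $O(L^{-2})$. This proves the second relation in Eq.~(\ref{order}).

So far the blockade has been taken to be perfect. To treat a finite loss rate $\gamma$, we restore the units and add an odd three-atom state $|3\rangle$ to each site. It has an arbitrary energy $\Delta_3$ and decays through the jump operator $\sqrt\gamma\,\ell_x$, with $\ell_x=|0\rangle\langle3|$. The operators $c_x$ and $d_x$ annihilate this state. Tunneling that involves $|3\rangle$ is described by even, number-conserving Hermitian bond terms $V_l$ with $\|V_l\|\le t'$. They have no matrix elements between two states of the bond that both lack $|3\rangle$. \textit{If the gas starts in the ground state of $H$, then under the full master equation}
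\begin{equation}
|\rho_c(\tau)-\rho_c(0)|\le C\,\frac{t'^2}{\gamma}\,\tau\,(1+t_2\tau)^2\label{life}
\end{equation}
\textit{for all times $\tau$, uniformly in $L$, $U$ and $\Delta_3$.}

To see this, let $w_x$ be the occupation of $|3\rangle_x$. Since $H$ conserves it, the Schwarz inequality on the four bonds at $x$ gives $\dot w_x\le-\gamma w_x+8t'\sqrt{w_x}$. Hence $w_x\le(8t'/\gamma)^2$ at all times, and each site loses at most $192\,t'^2/\gamma$ atoms per unit time. This is a many-body form of the single-site estimate in Ref.~\cite{han}.

Next put $D(s)=e^{iHs}b_x^\dagger b_ye^{-iHs}$, which commutes with every $\ell_z^\dagger\ell_z$. The full generator and the one given by $H$ differ, when applied to $D(s)$, by
\[
i\sum_l[V_l,D(s)]+\gamma\sum_z\ell_z^\dagger[D(s),\ell_z].
\]
A term of the first sum has no matrix elements between states without $|3\rangle$ on $l$. Its expectation is thus at most $C(t'/\gamma)\|[V_l,D(s)]\|$. A term of the second sum acts only on states with $|3\rangle$ at $z$, so its expectation is at most $\gamma w_z\|[D(s),\ell_z]\|$. The Lieb-Robinson velocity of $H$ is at most $Ct_2$, whatever the on-site energies \cite{lr}. The two sums of commutator norms are therefore at most $Ct'(1+t_2s)^2$ and $C(1+t_2s)^2$. The initial state is stationary under $H$, so Duhamel's formula and an average over $x$ and $y$ give Eq.~(\ref{life}). For $t'\sim t_2$, the long-range order lasts at least for a time of order $t_2^{-1}(\gamma/t_2)^{1/3}$, which grows without bound as the loss gets stronger.

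In summary, we have proved that the loss-blockaded p-wave gas has a chiral superfluid ground state in two dimensions. At strong binding, the whole N\'eel order of the associated antiferromagnet appears as condensate, and the order survives a large finite loss rate for a time bounded below independently of the system size. The proof is confined to the line (\ref{line}) and gives no numerical value for $\epsilon_0$. It covers hopping ratios arbitrarily close to the choice $t_1=t_2=t_3$ of Ref.~\cite{han}, but not that endpoint, where the matrix $M$ becomes singular. The chirality is set by the molecular orbital, and the pairs are tightly bound, so we make no claim of topological order. Other fillings and the weakly bound regime remain open.

\end{document}
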